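\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pt}{\partial_t}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

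\title[Sharp propagation of singularities for water waves]{The sharp range of propagation of singularities for gravity-capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the propagation of singularities at infinity and the microlocal smoothing effect for the gravity-capillary water wave system in any dimension $d$. The results hold for all solutions in $H^{s+1/2}\times H^s$ with $s>2+d/2$, without weights, and for every gain of regularity $\sigma<s-(d+1)/2$. We also show that propagation fails for every $\sigma>s-(d+1)/2$. This improves the theorems of Zhu, which require weighted spaces, more regularity and a smaller $\sigma$. The main tool is a trilinear estimate for waves on a rough surface, obtained from energy fluxes and the Loomis--Whitney inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines up to which Sobolev order the singularities of gravity-capillary water waves follow the rays of the linear theory. The first propagation theorems for this system are due to Zhu~\cite{Zhu}, who worked in weighted spaces and left the optimal order open. We remove the weights, lower the regularity to that of the Cauchy theory in~\cite{ABZ11}, and show that the optimal order is the one given by scaling. We first recall the relevant notion of singularity.

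\subsection{Wavefront sets and dispersive equations}

For equations of order one, wavefront sets move along the Hamiltonian flow. In nonlinear problems this remains true up to roughly twice the regularity of the solution, as shown by Rauch~\cite{Rauch} and Bony~\cite{Bony}. For equations of higher order, singularities leave every compact set at once unless the geometry traps them. Craig, Kappeler and Strauss~\cite{CKS} proved the resulting microlocal smoothing effect for the Schr\"odinger equation. Wunsch~\cite{Wunsch} and Nakamura~\cite{Nakamura} followed the singularities to infinity, and Szeftel~\cite{Szeftel} treated semilinear equations.

Capillary waves of frequency $\xi$ have the group velocity
\[
v(\xi)=\tfrac32|\xi|^{-1/2}\xi ,
\]
so a wave of frequency $\lambda$ covers a distance $\lambda^{1/2}$ in unit time. This leads to the quasi-homogeneous wavefront sets of~\cite{Zhu}, of which we need two.

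\begin{definition}
Let $\vartheta\in\{0,1/2\}$, $r\in\R\cup\{\infty\}$ and $\xi_0\ne0$. The point $(x_0,\xi_0)$ lies outside $\WF^r_{\vartheta,1}(f)$ if
$\|a(\lambda^{-\vartheta}x,\lambda^{-1}D_x)f\|_{L^2}=O(\lambda^{-r})$ as $\lambda\to\infty$, for some $a\in C_c^\infty(\R^{2d})$ with $a(x_0,\xi_0)\neq0$.
\end{definition}

\subsection{The gravity-capillary water wave system}

\subsubsection{Formulation}
The fluid occupies $\{-b<y<\eta(t,x)\}$, with $x\in\R^d$ and $0<b<\infty$. Let $\psi$ be the trace of the velocity potential on the free surface $\Sigma_t=\{y=\eta(t,x)\}$, and let $G(\eta)$ be the Dirichlet--Neumann operator. With gravity $g>0$ and unit surface tension, $U=(\eta,\psi)$ solves
\begin{equation}\label{ww}
\pt\eta=G(\eta)\psi,\qquad
\pt\psi=-g\eta+\dv\frac{\nabla\eta}{\jp{\nabla\eta}}-\frac12|\nabla\psi|^2+\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{2\jp{\nabla\eta}^2}.
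\end{equation}
We always assume $\inf(b+\eta)>0$. Put
\[
X^s=H^{s+1/2}(\R^d)\times H^s(\R^d),\qquad s_c=\frac{d+1}2 .
\]
The index $s_c$ is critical for the scaling of pure capillary waves. Alazard, Burq and Zuily~\cite{ABZ11} solved the Cauchy problem in $X^s$ for $s>2+d/2$.

The inverse metric of $\Sigma_t$ and the dispersion relation are
\[
\bg=\mathrm{Id}-\frac{\nabla\eta\otimes\nabla\eta}{\jp{\nabla\eta}^2},\qquad \gamma(t,x,\xi)=(\xi\cdot\bg\,\xi)^{3/4}.
\]
The integral curves $(x(\tau),\xi(\tau))$ of the Hamiltonian field of $\gamma(t,\cdot)$ are reparametrized cogeodesics of $\Sigma_t$. They are unique by Lemma~\ref{flow}. A point is \emph{forwardly non-trapped} if its curve satisfies $|x(\tau)|\to\infty$ as $\tau\to+\infty$. The surface is \emph{non-trapping} if this holds for all points.

\subsubsection{Propagation at infinity and microlocal smoothing effect}
The singularities of a solution are recorded by
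\[
\cS^\sigma_\vartheta(t)=\WF^{s+1/2+\sigma}_{\vartheta,1}(\eta(t))\cup\WF^{s+\sigma}_{\vartheta,1}(\psi(t)).
\]
We write $\check{\cW}$ for the image of a set $\cW$ under $(x,\xi)\mapsto(x,-\xi)$.

\begin{theorem}\label{main}
Let $d\ge1$, $s>2+d/2$, and let $U\in C([0,T],X^s)$ solve \eqref{ww}. Let
\[
0\le\sigma<s-\frac{d+1}{2}.
\]
There are splittings $\cS^\sigma_\vartheta(t)=\cW_\vartheta(t)\cup\check{\cW}_\vartheta(t)$ such that the following hold for $0<t_0\le T$ and $\xi_0\ne0$.
\begin{enumerate}
\item If $x_0+tv(\xi_0)\ne0$ for $0\le t\le t_0$, then
\[
(x_0,\xi_0)\in\cW_{1/2}(0)\iff(x_0+t_0v(\xi_0),\xi_0)\in\cW_{1/2}(t_0).
\]
\item If $(x_0,\xi_0)$ is forwardly non-trapped on $\Sigma_0$, then $\xi_\infty=\lim_{\tau\to+\infty}\xi(\tau)\ne0$ exists, and
\[
(x_0,\xi_0)\in\cW_0(0)\Longrightarrow(t_0v(\xi_\infty),\xi_\infty)\in\cW_{1/2}(t_0).
\]
\end{enumerate}
\end{theorem}

Thus a point of $\cS^\sigma_\vartheta(0)$ propagates along at least one of the two rays issued from $(x_0,\pm\xi_0)$, provided both satisfy the geometric hypothesis. Negative times follow from the symmetry $(\eta,\psi)(t)\mapsto(\eta,-\psi)(-t)$.

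Theorems 1.7 and 1.9 of~\cite{Zhu} correspond to (1) and (2). They assume $s>3+d/2$ and $\jp{x}^jU\in C([0,T],X^{s-j/2})$ for $0\le j\le k$, where $k\ge3$. The first allows $\sigma\le(k-3)/2$ with $k<2s-K-d$ for some $K>0$. The second allows $\sigma\le3k/2$ with $k<\frac23(s-1-d/2)$, which forces $s>11/2+d/2$. Both ranges lie in $\sigma<s-1-d/2$.

The statements in~\cite{Zhu} are written for $\cS^\sigma_\vartheta$ itself, but a splitting is necessary. Since $\eta$ and $\psi$ are real, $\cS^\sigma_\vartheta$ is even in $\xi$. For the linearized system, a singularity of $\psi-i|D_x|^{1/2}\eta$ at $(x_0,-\xi_0)$ puts $(x_0,\xi_0)$ in this set, yet it leaves in the opposite direction. As in the proofs of~\cite{Zhu}, our sets $\cW_\vartheta$ are wavefront sets of a complex unknown.

\begin{corollary}\label{cor}
Let $U$ be as in Theorem~\ref{main}, with $\jp{x}^kU(0)\in X^s$ for some $k>0$. If $0<t_0\le T$ and $\Sigma_{t_0}$ is non-trapping, then $U(t_0)\in X^{s+\sigma}_{\mathrm{loc}}$ for all $\sigma<\min\{k/2,s-s_c\}$. The surface is non-trapping if $d=1$ or if $\|\eta(t_0)\|_{H^{s+1/2}}$ is small.
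\end{corollary}

For $d=1$, a gain of $1/4$ derivative on average in time was proved in~\cite{CHS,ABZ11}. Hur~\cite{Hur} obtained higher gains for data that are regular with respect to $x\partial_x$.

\subsubsection{Optimality}

\begin{theorem}\label{sharp}
Let $s>2+d/2$.
\begin{enumerate}
\item If $d\ge1$, there are a solution $U\in C([0,T],X^s)$ and a point $(x_0,\xi_0)$, with $x_0\pm tv(\xi_0)\neq0$ on $[0,T]$, such that
\[
(x_0,\xi_0)\in\cS^\sigma_{1/2}(0)\ \text{ for all }\sigma>s-s_c,\qquad (x_0\pm Tv(\xi_0),\xi_0)\notin\cS^\infty_{1/2}(T).
\]
\item If $d\ge2$, there are a solution $U\in C([0,T],X^s)$ with $\Sigma_0$ non-trapping and a point $(0,\xi_0)$ which lies in $\cS^\sigma_0(0)$ for all $\sigma>s-s_c$, such that $(Tv(\xi_\infty),\xi_\infty)\notin\cS^\infty_{1/2}(T)$ for both rays issued from $(0,\pm\xi_0)$.
\end{enumerate}
\end{theorem}

We do not decide the endpoint $\sigma=s-s_c$, nor whether Theorem~\ref{main}(2) is optimal when $d=1$.

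\subsection{Outline of paper}

In \S\ref{s:calc} we fix the calculus. In \S\ref{s:reg} we expand \eqref{ww} around a regularization of the solution and reduce it to a scalar equation. This replaces the paralinearization of~\cite{AM,ABZ11}, from which we keep the good unknown, and it uses decoupling to all orders in the manner of Taylor~\cite{Taylor}.

In \S\ref{s:lin} we localize linear waves near rays. No weight is needed because $\bg-\mathrm{Id}$ is quadratic in $\nabla\eta$, hence integrable. The same mechanism is used for quasilinear Schr\"odinger equations in~\cite{MMT}.

Sobolev embedding controls the quadratic terms only for $\sigma<s-2-d/2$. The trilinear estimate of \S\ref{s:tri} gains the missing $3/2$ derivatives. Its constant coefficient models are in~\cite{BCT,BHT}, and the induction on scales follows Guth~\cite{Guth} and Bejenaru~\cite{Bejenaru}. We apply it to energy densities, so that no parametrix for the evolution is required; related inequalities for vector fields appear in~\cite{DP}. The theorems are proved in \S\ref{s:proofs}.

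\section{Semiclassical calculus}\label{s:calc}

Throughout, $s>2+d/2$ and $\lambda$ is a large parameter. We set
\[
\eps=\lambda^{s_c-s},\qquad \kappa=\tfrac12\min\{s-2-d/2,\ 1/2\},\qquad\text{so that}\quad\lambda^{3/2}\eps\le\lambda^{-2\kappa}.
\]
For a small $\delta>0$ put
\[
\nu_k=\lambda^{1-k\delta},\qquad \nu=\nu_2,\qquad \lambda'=\nu_5 .
\]
Constants in $\lesssim$ may depend on $\delta$ and on the solution. We write $A\lessapprox B$ if $A\lesssim\lambda^{C\delta}B$ with $C=C(d,s)$, and we take $\delta$ so small that these losses are at most $\lambda^\kappa$. Unlabelled norms are $L^2_x$ norms, and estimates are uniform in $t$.

Fix an even cutoff $\varphi$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Let
\[
S_\mu=\varphi(D_x/\mu),\qquad \Delta_\mu=S_\mu-S_{\mu/2},\qquad J_\mu=\varphi(D_t/\mu^{3/2}).
\]

\begin{definition}
Let $[\xi]=(\nu_1^2+|\xi|^2)^{1/2}$. For a weight $M$ and $k\in\R$, we write $a\in\Gamma_k(M)$ if
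\[
|\pt^j\partial_x^\alpha\partial_\xi^\beta a|\lesssim M\,\nu^{(3j/2+|\alpha|-k)_+}[\xi]^{-|\beta|}
\]
for all $j,\alpha,\beta$. We put $\Gamma^m_k=\Gamma_k([\xi]^m)$, and call these the classes \emph{at scale} $\lambda$.
\end{definition}

We use the Weyl calculus~\cite[Ch.~18]{Hormander} for the metric $\nu^2dx^2+[\xi]^{-2}d\xi^2$. Its small parameter is $\nu/[\xi]\le\lambda^{-\delta}$. The expansion of $a\#b$ and the Leibniz rule give, for $j,k\ge0$, $a\in\Gamma^m_k$ and $b\in\Gamma^{m'}_k$,
\begin{equation}\label{calc}
a\#b-ab\in\Gamma^{m+m'-1}_{k-1},\qquad \Gamma^{m-j}_{k-j}\subset\Gamma_k\big((\nu/[\xi])^j[\xi]^m\big).
\end{equation}
Elliptic operators are invertible in the calculus when $\lambda$ is large. Transposition replaces $a(x,\xi)$ by $a(x,-\xi)$, so real even symbols give real symmetric operators.

A function is \emph{negligible} if it is $O(\lambda^{-N})$ in $L^2$ for all $N$. An operator is negligible if it is $O(\lambda^{-N})$ from $H^{-N}$ to $H^N$ for all $N$. Equality up to negligible terms is written $\equiv$. A function $z$ is \emph{concentrated} in a set if $z\equiv a^wz$ for some $a\in\Gamma_0(1)$ supported in that set.

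Finally, if $a$ is supported in a $\xi$-cube of side $\mu$ and $|\partial_\xi^\beta a|\lesssim M\mu^{-|\beta|}$, then the kernel of $a^w$ is $O(M\mu^d\jp{\mu(x-y)}^{-N})$. Hence, with no regularity in $x$,
\begin{equation}\label{schur}
\|a^w\|_{L^2\to L^2}\lesssim M,\qquad \|a^w\|_{L^2\to L^\infty}\lesssim M\mu^{d/2}.
\end{equation}

\section{Regularized water waves}\label{s:reg}

\subsection{Multilinear estimates}

Write \eqref{ww} as $\pt U=F(U)$, and let
\[
B=\jp{\nabla\eta}^{-2}(\nabla\eta\cdot\nabla\psi+G(\eta)\psi),\qquad V=\nabla\psi-B\nabla\eta .
\]
We use two known facts, uniformly on bounded subsets of $X^s$ on which the depth is bounded below. First, $G(\eta):H^r\to H^{r-1}$ is bounded for $1/2\le r\le s+1/2$ \cite[Theorem~3.12]{ABZ14}. By symmetry this extends to $|r-1/2|\le s$. In particular $B,V\in H^{s-1}$. Second, the shape derivative is \cite{Lannes}, \cite[\S2.3]{ABZ11}
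\begin{equation}\label{shape}
G'(\eta)[\zeta]\psi=-G(\eta)(B\zeta)-\dv(V\zeta).
\end{equation}
For $W=(\zeta,\Psi)$ it follows that
\begin{equation}\label{Fprime}
\begin{aligned}
F_1'W&=G(\eta)(\Psi-B\zeta)-\dv(V\zeta),\\
F_2'W&=\dv(\jp{\nabla\eta}^{-1}\bg\nabla\zeta)-g\zeta-V\cdot\nabla\Psi+BV\cdot\nabla\zeta+BF_1'W .
\end{aligned}
\end{equation}
After the dilation $W\mapsto(\mu\zeta,\mu^{1/2}\Psi)(\cdot/\mu)$, the norm of $H^r\times H^r$ is equivalent to
\[
\|W\|_{r,\mu}=\mu^{s_c}\big(\mu^{1/2}\|\jp{D_x/\mu}^r\zeta\|+\|\jp{D_x/\mu}^r\Psi\|\big).
\]
The same dilation turns $\mu^{-3/2}F$ into the expression $F$ with gravity $g\mu^{-2}$ and depth $\mu b$. It multiplies $B$ and $V$ by $\mu^{-1/2}$. By an \emph{operator of order $k$} we mean, in the dilated variables, a finite sum of compositions of multiplications by smooth functions of $(\nabla\eta,B,V)$ with at most $k$ factors $G(\eta)$ or $\partial_{x_j}$.

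\begin{lemma}\label{multi}
For $\mu\ge1$ and $n=2,3$,
\[
\|F'(U)W\|_{-2,\mu}\lesssim\mu^{3/2}\|W\|_{0,\mu},\qquad
\|F^{(n)}(U)[W_1,\dots,W_n]\|_{-2,\mu}\lesssim\mu^{3/2}\prod_i\|W_i\|_{s,\mu}.
\]
In the dilated variables, $F''(U)[W_1,W_2]$ is a finite sum of terms $A_0(A_1W_1\cdot A_2W_2)$. The $A_i$ are operators of order at most $2$, and the orders of $A_1$ and $A_2$ add up to at most $2$.
\end{lemma}

\begin{proof}
In the dilated variables and for $|r|\le s-1$, the operator $G$ is uniformly bounded from $H^r$ to $H^{r-1}$, and the multiplications are uniformly bounded on $H^r$. For $r\ge1$ this follows from the undilated bounds, and the other cases follow by duality and interpolation. With \eqref{Fprime} this gives the first estimate.

The curvature term of $F^{(n)}$ is the divergence of a function of $\nabla\eta$ times $\nabla\zeta_1\cdots\nabla\zeta_n$, and it satisfies the claims. The rest of $F'W$ is an operator of order one applied to $W$. By \eqref{shape}, the derivative of $G$ in the direction $W$ is a sum of maps $f\mapsto A(\zeta A'f)$ with $A,A'$ of order one. The derivative of $(\nabla\eta,B,V)$ is an operator of order one applied to $W$. Thus each differentiation adds one factor $W$ and raises the total order by one.

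For $n\le3$, every intermediate expression of total order $k$ is bounded in $H^{s-1-k}$. Indeed, in each product one factor has order at most one, so it lies in $H^{s-2}$ with $s-2>d/2$, and the two Sobolev indices add up to at least $2s-5>0$. Since $s-4>-2$, the lemma follows.
\end{proof}

We use Taylor's formula with these bounds. It extends from smooth functions by density.

\subsection{Regularization}

By~\cite{ABZ11}, $U$ extends to a neighborhood of $[0,T]$. Compose it with a smooth function $\mathfrak t(t)$ which takes values in that neighborhood, equals $t$ near $[0,T]$, and is constant near $\pm\infty$. Then $U$ is defined on $\R$ and $\pt U=\mathfrak t'F(U)$. Set
\[
U_\lambda=S_{\nu_4}J_{\nu_3}U,\qquad W=U-U_\lambda=W^\sharp+W^\flat,\qquad W^\sharp=(1-S_{\nu_4})U .
\]
We denote by $B_\lambda,V_\lambda,\bg_\lambda,G_\lambda$ the objects attached to $U_\lambda$, and we put $W'=U-U_{\lambda'}$.

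\begin{lemma}\label{back}
For every $\varsigma>0$, up to negligible terms, $F(U_\lambda)$, $B_\lambda$ and $V_\lambda$ have space frequencies at most $\lambda^\varsigma\nu_3$ and time frequencies at most $(\lambda^\varsigma\nu_3)^{3/2}$. The operator $F'(U_\lambda)$ moves frequencies by at most these amounts. Moreover $\nabla\eta_\lambda\in\Gamma^0_{3/2}$ and $B_\lambda,V_\lambda\in\Gamma^0_1$.
\end{lemma}

\begin{proof}
Flatten the domain by $y=z+(1+z/b)\eta_\lambda$. Then $G_\lambda$ is defined by a coercive form on a fixed strip, with coefficients that are smooth functions of $(z,\eta_\lambda,\nabla\eta_\lambda)$. Differentiate the variational problem in $t$ and $x$. This shows that the commutator of $G_\lambda$ taken $j$ times with $\pt$ and $\alpha$ times with $\partial_x$ is $O(\nu_3^{3j/2+|\alpha|})$ from $H^{1/2}$ to $H^{-1/2}$. Up to a fixed power of $\lambda$, the same bound follows for the derivatives of $F(U_\lambda),B_\lambda,V_\lambda$, and for the commutators of $F'(U_\lambda):H^2\to H^{-2}$. This proves the statements on frequencies.

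Next, $\nabla\eta_\lambda$ is bounded in $C^{3/2}$ and $\pt\nabla\eta_\lambda$ in $L^\infty$. The functions $B_\lambda,V_\lambda$ are bounded in $W^{1,\infty}$. By \eqref{shape} their time derivatives are bounded in $H^{s-5/2}\subset C_*^{-1/2}$. Bernstein's inequality gives the symbol bounds.
\end{proof}

\begin{lemma}\label{Wsmall}
We have $\|W\|_{s,\lambda}+\|W'\|_{s,\lambda}\lessapprox\eps$ and $\|W^\flat\|_{s,\lambda}\lessapprox\eps^2$.
\end{lemma}

\begin{proof}
Let $A(\lambda)=\sup_t(\nu_4^{1/2}\|\zeta\|+\|\Psi\|)$, where $W=(\zeta,\Psi)$. Then $A\lesssim1$, and $W^\sharp$ contributes $O(\nu_4^{-s})$. We have
\[
W^\flat=\mathcal I\,\mathfrak t'F(U),\qquad \mathcal I=S_{\nu_4}(1-J_{\nu_3})\pt^{-1},
\]
and $\mathcal I$ has norm $O(\nu_3^{-3/2})$. Put $\lambda^*=\lambda^{1-\delta/s}$. By Lemma~\ref{back}, $\mathcal I\,\mathfrak t'F(U_{\lambda^*})\equiv0$. Lemma~\ref{multi} with $\mu=\nu_4$ therefore gives
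\[
A(\lambda)\lesssim\nu_4^{-s}+\lambda^{-3\delta/2+\delta/(2s)}A(\lambda^*).
\]
If $A\lesssim\lambda^{-a}$ with $0\le a\le s$, the last term is $O(\lambda^{-a-\delta/4})$. After finitely many steps $A\lesssim\nu_4^{-s}$. Together with $U\in L^\infty X^s$, this proves the bounds for $W$ and $W'$.

Now write $F(U)=F(U_{\lambda'})+F'(U_{\lambda'})W'+N'$, where $\|N'\|_{-2,\nu_4}\lessapprox\lambda^{3/2}\eps^2$. Let $Y_j=S_{4^j\nu_4}(1-J_{4^{-j}\nu_3})U$, and express $Y_j$ through the equation as above. The term $F(U_{\lambda'})$ gives a negligible contribution. In the second term $W'$ can be replaced by $Y_{j+1}$, because $F'(U_{\lambda'})$ moves frequencies by at most $\lambda'\ll\nu_4$. Hence
\[
\sup_t\|Y_j\|_{0,\nu_4}\lesssim\lambda^{-3\delta/2}\sup_t\|Y_{j+1}\|_{0,\nu_4}+\lambda^{C\delta}\eps^2 ,
\]
with $C$ independent of $j$. Iteration gives the bound for $W^\flat=Y_0$.
\end{proof}

\subsection{Dirichlet--Neumann operator}

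We modify the principal symbols for $|\xi|\le\nu_1$ so that they become elliptic:
\[
\mathfrak q=\xi\cdot\bg_\lambda\xi+\nu_1^2\varphi(2\xi/\nu_1),\qquad
\mathfrak d=\jp{\nabla\eta_\lambda}\mathfrak q^{1/2},\qquad
\ell=\jp{\nabla\eta_\lambda}^{-1}\mathfrak q,\qquad \gamma_\lambda=\mathfrak q^{3/4}.
\]

\begin{lemma}\label{DN}
There is an operator $\tilde G$ with real even symbol in $\mathfrak d+\Gamma^0_{1/2}$ such that $(G_\lambda-\tilde G)(1-S_{2\nu_1})\equiv0$.
\end{lemma}

\begin{proof}
We drop the index $\lambda$. With $z=y-\eta$, the Laplacian is
\[
\jp{\nabla\eta}^2\partial_z^2+\Delta-2\nabla\eta\cdot\nabla\partial_z-\Delta\eta\,\partial_z .
\]
For $|\xi|\ge\nu_1$ we construct a Poisson operator with left symbol $e^{za}\sum_nk_n$, where
\[
a=\jp{\nabla\eta}^{-2}(\mathfrak d+i\nabla\eta\cdot\xi),\qquad k_0=1 .
\]
For $n\ge1$, the function $k_n$ solves $\jp{\nabla\eta}^2\partial_z^2k_n+2\mathfrak d\,\partial_zk_n=r_n$, where $r_n$ is a polynomial in $z$ determined by the previous terms. We take the polynomial solution that vanishes at $z=0$. By induction it is a polynomial in $z|\xi|$ with coefficients in $\Gamma^{-n}_{3/2-n}$.

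Sum asymptotically and cut off near $z=0$. Since $\Re a\gtrsim|\xi|\ge\nu_1$, the result is harmonic up to a negligible error. By the variational estimate and its tangential derivatives, it differs negligibly from the harmonic extension. Applying $\jp{\nabla\eta}^2\partial_z-\nabla\eta\cdot\nabla$ at $z=0$ gives a symbol in $\mathfrak d+\Gamma^0_{1/2}$. Since $G_\lambda$ is real and symmetric, we may take the real even part of the Weyl symbol.
\end{proof}

\subsection{Symmetrization}

\begin{proposition}\label{sym}
There are operators $L=(L_1,L_2)$, $E=(E_1,E_2)$ and $P=p^w$, depending on $\lambda$, with the following properties. The symbols of $L_1,E_2$ are in $\Gamma^{1/4}_{3/2}$, those of $L_2,E_1$ are in $\Gamma^{-1/4}_{3/2}$, and
\[
p\ \text{is real},\qquad p\in\gamma_\lambda+V_\lambda\cdot\xi+\Gamma^{1/2}_{1/2}.
\]
The real-linear maps $W\mapsto L_1\zeta+L_2\Psi=LW$ and $u\mapsto\Re Eu$ are inverse to each other. Put
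\[
u_\lambda=\lambda^{s+1/4}LW,\qquad N=F(U)-F(U_\lambda)-F'(U_\lambda)W .
\]
Then, on $[0,T]$,
\begin{equation}\label{equ}
(1-S_{8\nu_1})(\pt+iP)u_\lambda\equiv\lambda^{s+1/4}(1-S_{8\nu_1})LN .
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega=\Psi-B_\lambda\zeta$ and $\cV=V_\lambda\cdot\nabla$. By \eqref{Fprime}, the system $\pt W=F'(U_\lambda)W$ becomes
\[
\pt\zeta=\cV^*\zeta+G_\lambda\omega,\qquad \pt\omega=-\cV\omega-\cL\zeta,
\]
where $\cL=-\dv\jp{\nabla\eta_\lambda}^{-1}\bg_\lambda\nabla+g+\pt B_\lambda+\cV B_\lambda$. Replace $G_\lambda$ by $\tilde G$, and modify $\cL$ for $|\xi|\le\nu_1$ so that its symbol is real, even and in $\ell+\Gamma^1_{1/2}$. By Lemma~\ref{DN} and its transpose, this changes the equations only at frequencies $|\xi|\le4\nu_1$, up to negligible terms.

We solve
\begin{equation}\label{ric}
\pt R-R\cV-\cV^*R-R\cL R-\tilde G\equiv0 .
\end{equation}
For the symbol $r_0=i(\mathfrak d/\ell)^{1/2}$, the error is in $\Gamma^0_{1/2}$ by \eqref{calc}. If the error $e$ is in $\Gamma_{1/2}((\nu/[\xi])^n)$, adding $e/(2r_0\ell)$ to the symbol raises $n$ by one. The equation is invariant under transposition, so all corrections are even. We obtain $R=R_1+iR_2$, with $R_1,R_2$ real and symmetric and with symbol in $r_0+\Gamma^{-3/2}_{1/2}$. In the same way we find a real symmetric elliptic $Q$, with symbol in $\Gamma^{-1/4}_{3/2}$, such that $Q^2\equiv R_2$.

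Let $y=\zeta-\bar R\omega$ and $Y=\cV^*+\bar R\cL$. The conjugate of \eqref{ric} shows that $\pt y\equiv Yy$ for solutions of the modified system. The imaginary part of \eqref{ric} reads $\pt R_2\equiv YR_2+R_2Y^*$. Hence $Q^{-1}YQ-Q^{-1}\pt Q$ is skew-adjoint up to a negligible term. We call its skew-adjoint part $-iP$, and \eqref{calc} gives the form of $p$.

Set $LW=Q^{-1}y$. The inverse is given by $\omega=R_2^{-1}\Im y$ and $\zeta=\Re y+R_1\omega$. Finally,
\[
\pt W=F'(U_\lambda)W+N+(F(U_\lambda)-\pt U_\lambda),
\]
and the last term has low frequencies by Lemma~\ref{back}. This gives \eqref{equ}.
\end{proof}

We write $P_\lambda,L_\lambda,E_\lambda$ when the scale matters. For $\mu\ge\nu_1$ we have $\Delta_\mu W=\Delta_\mu U$. So $\|\Delta_\mu u_\lambda\|\lesssim1$ for $\mu\sim\lambda$, and Lemmas~\ref{multi} and~\ref{Wsmall} give
\begin{equation}\label{force}
\|\Delta_\mu(\pt+iP_\lambda)u_\lambda\|\lessapprox(1+\mu/\lambda)^3\lambda^{-2\kappa}\qquad(\mu\ge32\nu_1).
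\end{equation}
The propagator of $\pt+iP_\lambda$ is unitary on $L^2$. It is also uniformly bounded for each norm $\|[D_x]^a\cdot\|$, $a\in\R$, because the commutator of $\pt+iP_\lambda$ with $(\gamma_\lambda^{2a/3})^w$ has its symbol in $\Gamma^a_0$.

\section{Linear propagation}\label{s:lin}

\subsection{Decay of the metric}

\begin{lemma}\label{decay}
There is a positive $m\in L^1(\R^d)$, with $|\partial^\alpha m|\lesssim m$ and $m(x)\lesssim\jp{x-y}^{d+1}m(y)$, such that $|\nabla\eta|^2+|\nabla^2\eta|^2\le m(x)$ for all $t$.
\end{lemma}

\begin{proof}
We work on an interval slightly larger than the range of $\mathfrak t$. For large dyadic $\mu$, let $w=\mu^{1/4}\Delta_\mu E_{\mu,1}u_\mu$, so that $\Re w=\mu^{s+1/2}\Delta_\mu\eta$. By \eqref{force} and the calculus, $\|w\|\lesssim1$ and $\|(\pt+iP_\mu)w\|\lesssim\mu^{1/2}$.

Let $\chi_n$, $n\in\mathbb Z^d$, be the translates of a bump function. At frequency $\mu$, the family $([P_\mu,\chi_n])_n$ has norm $O(\mu^{1/2})$ from $L^2$ to $\ell^2L^2$. Integrating $\frac d{dt}\|\chi_nw\|^2$ gives $\sum_n\sup_t\|\chi_nw\|^2\lesssim\mu^{1/2}$. By Bernstein's inequality,
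\[
\sum_n\sup_t\|\Delta_\mu\eta\|^2_{W^{2,\infty}(n+[0,1]^d)}\lesssim\mu^{d+4-2s-1/2}\le\mu^{-1/2}.
\]
For bounded frequencies the sum is finite because $\eta,\pt\eta\in L^\infty L^2$. So the numbers $a_n=\sup_t\|\eta\|_{W^{2,\infty}(n+[0,1]^d)}$ are square summable. Take $m=C\sum_na_n^2\jp{x-n}^{-d-1}$, adding a small multiple of $\jp x^{-d-1}$ if necessary.
\end{proof}

Consequently
\begin{equation}\label{gm}
|\bg-\mathrm{Id}|+|\nabla\bg|\lesssim m .
\end{equation}
The same bound holds for $\bg_\lambda$ and for mollifications of $\bg$, and each further derivative costs the frequency of the mollifier. The proof also shows that $\|m\|_{L^1}$ can be taken small if $U$ is bounded in $X^s$ and small in $X^{s-3/2}$.

For a unit vector $e$ and $R\ge0$, put
\[
m_e(y)=C\int_{|x|\ge R-1}\frac{m(x)}{\jp{y-x\cdot e}^{2}}\,dx,\qquad M_e(y)=\int_{-\infty}^ym_e .
\]
For $C$ large we have
\begin{equation}\label{me}
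m(x)\le m_e(x\cdot e)\ \text{ if }|x|\ge R,\qquad |m_e^{(k)}|\lesssim m_e,\qquad \lim_{R\to\infty}\|m_e\|_{L^1\cap L^\infty}=0 .
\end{equation}

\subsection{Hamiltonian flow}

The field of $\gamma(0,\cdot)$ need not be Lipschitz. The first part of the next lemma is known; see Lange~\cite{Lange}.

\begin{lemma}\label{flow}
The Hamiltonian field of $\gamma(0,\cdot)$ has a unique flow. It is the limit of the flows $\Phi^\epsilon_\tau$ of the mollified surfaces, which are Lipschitz on compact sets uniformly in $\epsilon$. On a forwardly non-trapped curve, $\xi(\tau)\to\xi_\infty\ne0$ and $x(\tau)/\tau\to v(\xi_\infty)$. If $\|\eta(0)\|_{H^{s+1/2}}$ is small, then no curve is trapped and $|\xi_\infty-\xi_0|/|\xi_0|$ is small.
\end{lemma}

\begin{proof}
By the Gauss equation, the curvature of the mollified surfaces is $O(\|\nabla^2\eta\|_{L^\infty}^2)$. Their Christoffel symbols are uniformly bounded too. The Jacobi equation then gives the Lipschitz bound. The mollified fields converge locally uniformly, so $\frac d{d\tau}\Phi^\epsilon_{-\tau}(x(\tau),\xi(\tau))\to0$ along any integral curve. This proves uniqueness and convergence.

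Along a curve, $|\xi|\sim|\xi_0|$, $\dot\xi=O(m(x))$ and $\dot x=v(\xi)+O(m(x))$. Suppose that $|x(\tau)|\ge R$ for $\tau\ge\tau_1$, and let $e$ be the direction of $\xi(\tau_1)$. As long as $\xi$ stays close to $\xi(\tau_1)$, we have $\dot x\cdot e\gtrsim1$, and therefore $\int m(x(\tau))\,d\tau\lesssim\|m_e\|_{L^1}$. For $R$ large this estimate closes, and the limits follow. For a small surface we take $R=0$ and construct $m$ from the single time $t=0$.
\end{proof}

\subsection{Construction of symbols}

In the rest of this section $z$ solves $(\pt+iP)z=0$ with $\|z\|\le1$, and
\[
\cD=\pt+\{\gamma_\lambda+V_\lambda\cdot\xi,\,\cdot\,\}.
\]
The results also hold backward in time, and with $P_{\lambda'}$ in place of $P_\lambda$.

\begin{lemma}\label{barrier}
Let $\phi_1,\phi_2$ be real functions on $[t_*,t_0]\times\R^{2d}$. Put $\mathcal T_l=\{\max\phi_i\le l\}$ and $r=\min\{1,\nu^{-1}+\lambda^{1/2}(t-t_*)\}$. Assume that on $\mathcal T_3$ we have $|\xi|\sim\lambda$ and
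\[
|\pt^j\partial_x^\alpha\partial_\xi^\beta\phi_i|\lesssim\lambda^{j/2-|\beta|}r^{-j-|\alpha|}\qquad(j\le1).
\]
Assume also that on $\mathcal T_3\cap\{\phi_i\ge1\}$ the function $y_i=-\cD\phi_i$ is positive and satisfies $|\partial_x^\alpha\partial_\xi^\beta y_i|\lesssim y_i\nu^{|\alpha|}\lambda^{-|\beta|}$. If $z(t_*)$ is concentrated in $\mathcal T_1$, then $z(t)$ is concentrated in $\mathcal T_3$.
\end{lemma}

\begin{proof}
For $n\ge1$, let $\chi_n$ decrease from $1$ to $0$ on $[2-\frac1{2n},2-\frac1{2n+1}]$, with $\chi_n^{1/2}$ and $|\chi_n'|^{1/2}$ smooth. Put $b_n=1-\chi_n(\phi_1)\chi_n(\phi_2)$. Then $\cD b_n=-w_1^2-w_2^2$, where
\[
w_1=(|\chi_n'(\phi_1)|\chi_n(\phi_2)y_1)^{1/2}
\]
and $w_2$ is defined symmetrically. We estimate
\[
e=\pt b_n+i(p\#b_n-b_n\#p)+w_1\#w_1+w_2\#w_2 .
\]

Where $r<1$, we have $y_i\lesssim\lambda^{1/2}/r$, and $e$ is a symbol of size $\lambda^{1/2}r^{-1}\nu/\lambda$.

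Where $r=1$, the part of $p$ in $\Gamma^{1/2}_{1/2}$ and the higher terms of the commutator contribute $O((\nu/\lambda)^{1/2})$. Also $y_i$ satisfies the $(x,\xi)$-estimates of $\Gamma_{1/2}(\lambda^{1/2})$. Hence $w_i$ obeys the two bounds
\[
|\partial_x^\alpha\partial_\xi^\beta w_i|\lesssim y_i^{1/2}\nu^{|\alpha|}\lambda^{-|\beta|},\qquad
|\partial_x^\alpha\partial_\xi^\beta w_i|\lesssim y_i^{-1/2}\lambda^{1/2-|\beta|}\nu^{|\alpha|-1/2}\quad(\alpha\ne0).
\]
Every term of $w_i\#w_i-w_i^2$ contains an $x$-derivative, so it is also $O((\nu/\lambda)^{1/2})$.

In both cases, the time integral of the size of $e$ is $O(\lambda^{-\delta})$. Up to a negligible term, $e$ is supported where $b_{n-1}=1$. Therefore
\[
\jp{b_n^wz,z}\lesssim\lambda^{-\delta}\sup_t\|b_{n-1}^wz\|^2+O(\lambda^{-\infty}).
\]
Since $b_n\ge b_{n+1}^2$, the sharp G{\aa}rding inequality gives the same bound for $\|b_{n+1}^wz\|^2$. Induction on $n$ concludes the proof.
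\end{proof}

\begin{lemma}\label{cone}
Let $\xi_*\ne0$ and $\tau=\lambda^{1/2}(t-t_*)$. There is $C_1$ such that, for every small $c>0$, there is $R$ with the following property. Let $r_*\ge1/\nu$, and assume that
\[
\mathcal C(t)=\{|x-x_*-\tau v(\xi_*)|\le2(r_*+C_1c\tau),\ |\xi/\lambda-\xi_*|\le2c\}
\]
lies in $\{|x|\ge R\}$ for $t_*\le t\le t_0$. If $z(t_*)$ is concentrated in $\{|x-x_*|\le r_*,\ |\xi/\lambda-\xi_*|\le c\}$, then $z(t)$ is concentrated in $\mathcal C(t)$. If $\|m\|_{L^1}$ and $\|\nabla V\|_{L^\infty}$ are small, one can take $R=0$.
\end{lemma}

\begin{proof}
By interpolation, $V$ is continuous in time with values in $H^{s'-1}$ and $V_\lambda\to V$ in this space, for $s'<s$. So for large $\lambda$ we have $|\nabla V_\lambda|\le o_R$ on $|x|\ge R$, where $o_R>0$ tends to $0$ as $R\to\infty$. Let $\theta=\xi/\lambda$ and $e=\xi_*/|\xi_*|$. On $\mathcal C(t)$, \eqref{gm} gives
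\[
\cD x=\lambda^{1/2}(v(\xi_*)+O(c)),\qquad \cD\theta=O(\lambda^{1/2}m+o_R).
\]
Take
\[
\phi_1=\frac{|\theta-\xi_*|^2}{c^2}-\frac Cc\big(M_e(x\cdot e)+o_R(t-t_*)\big),\qquad
\phi_2=\frac{|x-x_*-\tau v(\xi_*)|^2}{(r_*+C_1c\tau)^2}.
\]
Choose $C$ and $C_1$ large. Then choose $R$ so large that the term subtracted in $\phi_1$ is at most $1$, so that $\mathcal T_3\subset\mathcal C(t)$. By \eqref{me}, $y_1\sim\lambda^{1/2}m_e(x\cdot e)+o_R$. Where $\phi_2\ge1$, we have $y_2\sim\lambda^{1/2}/(r_*+C_1c\tau)$. The bounds on derivatives follow from \eqref{gm} and \eqref{me}, and Lemma~\ref{barrier} applies.
\end{proof}

We call $z$ \emph{escaping} if it is concentrated in $|\xi|\sim\lambda$ at all times, and in $|x|\gtrsim\lambda^{1/2}t$ for $t\ge C\lambda^{-1/2}$.

\begin{proposition}\label{tube}
Assume the geometric hypothesis of Theorem~\ref{main}(1), with $\vartheta=1/2$, or that of Theorem~\ref{main}(2), with $\vartheta=0$. For every neighborhood $\mathcal O_1$ of the final point, there is a neighborhood $\mathcal O_0$ of $(x_0,\xi_0)$ with the following property. If $z(0)$ is concentrated in $\{(\lambda^{-\vartheta}x,\xi/\lambda)\in\mathcal O_0\}$, then $z$ is escaping on $[0,t_0]$, and $z(t_0)$ is concentrated in $\{(\lambda^{-1/2}x,\xi/\lambda)\in\mathcal O_1\}$.
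\end{proposition}

\begin{proof}
In case (1), apply Lemma~\ref{cone} with $x_*=\lambda^{1/2}x_0$, $\xi_*=\xi_0$ and $r_*=c\lambda^{1/2}$.

In case (2), let $\xi_*=\xi_\infty$ and let $c$ be small. By Lemma~\ref{flow}, we can choose $\tau_1$ such that $|\xi(\tau_1)-\xi_\infty|\le c/2$, and such that the cone with $x_*=x(\tau_1)$, $r_*=1$ and $t_*=\lambda^{-1/2}\tau_1$ lies in $|x|\ge\max\{R,c\lambda^{1/2}t\}$. On $[0,t_*]$ we apply Lemma~\ref{barrier} to
\[
\phi_1=\phi_2=c_1^{-2}\big|\Phi^\epsilon_{-\tau}(x,\xi/\lambda)-(x_0,\xi_0)\big|^2-\tau/\tau_1,\qquad \tau=\lambda^{1/2}t .
\]
On this interval the rescaled field of $\gamma_\lambda+V_\lambda\cdot\xi$ converges uniformly to that of $\gamma(0,\cdot)$. The gradient of $\phi_i$ in $(x,\xi/\lambda)$ is bounded uniformly in $\epsilon$. So if $c_1$ and then $\epsilon$ are fixed small, we get $y_i\sim\lambda^{1/2}/\tau_1$, and $z(t_*)$ satisfies the hypothesis of Lemma~\ref{cone}. That lemma covers $[t_*,t_0]$.
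\end{proof}

\section{A trilinear estimate}\label{s:tri}

\subsection{Loomis--Whitney inequality for fluxes}

\begin{lemma}\label{LW}
Let $n\ge3$ and let $M\ge2$ be an integer. For $j=1,2,3$, let $e_j\ge0$ be integrable on $\R^n$ and let $\sigma_j\ge0$ be a finite measure, with
\[
|\partial_{y_j}e_j-\dv F_j|\le\sigma_j,\qquad |F_j|\le C_0e_j/M .
\]
For a cube $Q$ of side $r$ and center $y_Q$, put
$\cE_j(Q)=\int e^{-|y-y_Q|_1/r}(r^{-1}e_j\,dy+d\sigma_j)$.
Then for $k\ge1$, with the sum taken over the unit lattice cubes,
\[
\sum_Q\prod_j\cE_j(Q)^{1/2}\le C(n,C_0)^k\prod_j\big(M^{-k}\|e_j\|_{L^1}+\|\sigma_j\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Divide a cube $Q'$ of side $Mr$ into cubes $Q$ of side $r$. For a row $T$ of such cubes in the direction $y_j$, let $y^\perp$ denote the other coordinates, and put
\[
\omega_T=\exp\Big(-\frac{|y^\perp-y_T^\perp|_1}r-\frac{|y_j-y_{Q',j}|}{Mr}\Big),\qquad
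\cE_j(T)=\int\omega_T\Big(\frac{e_j\,dy}{Mr}+d\sigma_j\Big).
\]
For $Q\subset T$, test the equation against $\omega_T\,\beta((y_j-y_{Q,j})/r)$, where $\beta(y)=\int_{-\infty}^ye^{-|y'|/2}dy'$. The term containing $\beta'$ dominates $r^{-1}\int e^{-|y-y_Q|_1/r}e_j$, and every other term is $O(\cE_j(T))$. Thus $\cE_j(Q)\lesssim\cE_j(T)$. Summing the weights gives $\sum_T\cE_j(T)\lesssim\cE_j(Q')$.

Apply the discrete Loomis--Whitney inequality in $(y_1,y_2,y_3)$ and H\"older's inequality in the other variables. We obtain
\[
\sum_{Q\subset Q'}\prod_j\cE_j(Q)^{1/2}\le C\prod_j\cE_j(Q')^{1/2}.
\]
Iterate $k$ times, and use H\"older's inequality at the last scale.
\end{proof}

\subsection{Resonances}

\begin{lemma}\label{res}
Let $\xi_1+\xi_2+\xi_3=0$, with $|\xi_1|\sim|\xi_2|\sim\Lambda$ and $|\xi_3|\sim\mu\lesssim\Lambda$. Let $K=\Lambda/\mu$, $\iota_j=\pm1$ and $v_j=\iota_jv(\xi_j)$. If $|\sum\iota_j|\xi_j|^{3/2}|\le c_0\Lambda^{1/2}\mu$ with $c_0$ small, then $d\ge2$, and the vectors
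\[
K\Lambda^{-1/2}(v_2-v_1),\qquad \Lambda^{-1/2}(v_3-v_1)
\]
are bounded and uniformly linearly independent.
\end{lemma}

\begin{proof}
If $K$ is large, then $\iota_1=-\iota_2$, and the sum equals $-v_1\cdot\xi_3+O(K^{-1/2}\Lambda^{1/2}\mu)$. So $\xi_3$ is almost orthogonal to $\xi_1$. Then $v_2-v_1$ is close to $\frac32\iota_1|\xi_1|^{-1/2}\xi_3$, while $v_3-v_1$ is close to $-v_1$.

If $K$ is bounded, compactness reduces us to an exact resonance $\xi=\xi'+\xi''$, $|\xi|^{3/2}=|\xi'|^{3/2}+|\xi''|^{3/2}$. Here $\xi'$ and $\xi''$ cannot be collinear, and
\[
|\xi|^{1/2}v(\xi)=|\xi'|^{1/2}v(\xi')+|\xi''|^{1/2}v(\xi'').
\]
So the three velocities lie on a line only if $|\xi|^{1/2}=|\xi'|^{1/2}+|\xi''|^{1/2}$. Taking cubes shows that this contradicts the resonance.
\end{proof}

\subsection{The estimate}

Let $\mu_1\sim\mu_2\sim\Lambda$ and $\mu_3=\mu$, where
\[
\nu_4\lesssim\mu\lesssim\lambda\lesssim\Lambda,\qquad K=\Lambda/\mu\le\lambda^{1/2}.
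\]
For each $j$, let $P_j=P_{\lambda_j}$ with $\lambda_j\lesssim\mu_j\lessapprox\lambda_j$. Let $k_j$ be supported in $|\xi|\sim\mu_j$ and belong to $\Gamma^0_{3/2}$ at scale $\mu_j$. Let $w_j$ and $(\pt+iP_j)w_j$ be polynomially bounded in $L^2$, and put
\[
\mathcal N_j=\sup_t\sup_{\mu'\sim\mu_j}\big(\|\Delta_{\mu'}w_j\|+\|\Delta_{\mu'}(\pt+iP_j)w_j\|\big).
\]
The range $\mu'\sim\mu_j$ is a sufficiently large fixed annulus.

Let $I\subset[0,T]$ be an interval with $|I|\lesssim\varrho\lambda^{-1/2}$. We assume that either $\varrho=1$ and $\chi_\varrho=1$, or $\varrho\ge R_0$ and $\chi_\varrho=1-\varphi(x/\varrho)$. Here $R_0$ is a large constant depending on the solution. We write $f^+=f$ and $f^-=\bar f$.

\begin{proposition}\label{tri}
Let $A=7/2$ if $d\ge2$, and $A=1$ if $d=1$. For all signs $\iota_j$,
\[
\Big|\int_I\!\int\chi_\varrho^3\prod_j(k_j^ww_j)^{\iota_j}\,dx\,dt\Big|\lessapprox K^A\mu^{(d-3)/2}\mathcal N_1\mathcal N_2\mathcal N_3+O(\lambda^{-\infty}).
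\]
\end{proposition}

\begin{proof}
We normalize $\mathcal N_j=1$ and omit negligible terms. Conjugation replaces $p(x,\xi)$ by $-p(x,-\xi)$. So we drop the conjugates and give $P_j$ the principal symbol $\iota_j\gamma_{\lambda_j}$. Put
\[
h=\lambda^{-\delta},\qquad \rho=h^2\mu,\qquad \Omega=\Lambda^{1/2}\mu,\qquad K_j=\mu_j/\mu .
\]
Note that $\Lambda^{1/2}\le h\mu$ and $K\le h\rho$.

\emph{Step 1: smoothing.} Mollify with an even kernel, at frequency $\rho$ in $x$ and at frequency $h^2\Omega$ in $t$. Let $\bg^\circ$ be the mollification of $\bg$, and let $\gamma^\circ=(\xi\cdot\bg^\circ\xi)^{3/4}$. Since $\bg$ is $C^{3/2}$ in $x$ and Lipschitz in $t$,
\[
|\bg^\circ-\bg|\lessapprox\mu^{-3/2},\qquad |\bg_{\lambda_j}-\bg|\lessapprox\mu^{-3/2}.
\]
The non-principal part of the symbol of $P_j$ is in $\Gamma^1_1$. Let $p_j'$ be its mollification, which differs from it by $\lessapprox K_j$. Put $p_j=\iota_j\gamma^\circ+p_j'$ near $|\xi|\sim\mu_j$. By \eqref{schur}, at these frequencies
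\begin{equation}\label{fj}
f_j=(\pt+ip_j^w)w_j\quad\text{satisfies}\quad\|f_j\|\lessapprox K_j^{3/2}.
\end{equation}
Mollifying $k_j$ changes it by $\lessapprox K^{1/2}\mu^{-3/2}$. By \eqref{schur} this changes the integral by $\lessapprox K^{1/2}\mu^{(d-3)/2}$, which is acceptable.

From now on we use the classes $\Sigma(M)$ defined by
\[
|\pt^i\partial_x^\alpha\partial_\xi^\beta a|\lesssim M(h^2\Omega)^i\rho^{|\alpha|}(h\mu)^{-|\beta|}.
\]
Their calculus gains $h$ at each order.

\emph{Step 2: cells.} Choose a partition of unity $\sum_n\chi_n^3=1$, where $\chi_n$ is a function of $\bg^\circ(t,x)$ that localizes to $|\bg^\circ-\bg_n|\lesssim h/K$. Decompose each $w_j$ into frequency cubes of side $h\mu$ and centers $\xi_j$. The integral becomes a sum of terms
\[
\int_I\!\int\prod_jb_j^ww_j ,
\]
where $b_j\in\Sigma(1)$ is supported in the \emph{cell} $(n,\xi_j)$ and in $\operatorname{supp}\chi_\varrho$.

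Only triples with $\xi_1+\xi_2+\xi_3=O(h\mu)$ contribute, and $\xi_3$ takes $\lessapprox1$ values. Cells have bounded overlap, so families indexed by cells are $\ell^2$-valued symbols. We always sum over cells by the Cauchy--Schwarz inequality in $j=1,2$, and take the supremum in $j=3$.

Let $\tau_j$ and $v_j$ be the value and the $\xi$-gradient of $\iota_j(\xi\cdot\bg_n\xi)^{3/4}$ at $\xi_j$. Near the cell,
\begin{equation}\label{frozen}
p_j-\tau_j\in\Sigma(h\Omega),\qquad \partial_\xi p_j-v_j\in\Sigma(\varsigma_j),\qquad \varsigma_j=h\mu\,\mu_j^{-1/2}.
\end{equation}

\emph{Step 3: non-resonant cells.} Suppose that $|\sum\tau_j|\ge c_0\Omega$. By \eqref{frozen},
\[
(\pt+i\tau_j)b_j^ww_j=h\Omega\,\tilde b_j^ww_j+b_j^wf_j,
\]
with $\tilde b_j\in\Sigma(1)$ supported in the same cell. Integrate the derivative of the triple product over $I\times\R^d$, and divide by $\sum\tau_j$. This gives boundary terms, terms containing one $f_j$, and $O(h)$ times integrals of the original form. We repeat until the last ones are negligible. By \eqref{schur} and \eqref{fj}, the sum over cells is
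\[
\lessapprox\Omega^{-1}K^{3/2}\mu^{d/2}\sim K\mu^{(d-3)/2}.
\]
Lemma~\ref{res} applies after a linear change of variables that reduces $\bg_n$ to the identity. For $d=1$ it shows that no other cells exist, and the proof is complete.

\emph{Step 4: local smoothing.} Let $\tilde w_j=\tilde\chi\,(\tilde\varphi(\gamma^\circ/\mu_j^{3/2}))^ww_j$, where the cutoffs equal $1$ near all the cells. If $\varrho\geq R_0$, we take $\tilde\chi$ supported in $|x|\ge\varrho/2$. We claim that
\begin{equation}\label{ls}
\int_I\|\mathfrak m_j^{1/2}\tilde w_j\|^2dt\lessapprox K_j^{3/2},\qquad \mathfrak m_j=1+\mu_j^{1/2}(m+1/\varrho).
\end{equation}
Since $|I|\mu_j^{1/2}/\varrho\lesssim K_j^{1/2}$, only the term containing $m$ needs proof, and only when $\varrho\ge R_0$.

The frequency cutoff is a function of $\gamma^\circ$, so its commutator with $\pt+ip_j^w$ is bounded. Hence
\[
\int_I\|(\pt+ip_j^w)\tilde w_j\|\,dt\lessapprox K_j^{3/2}.
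\]
We use a multiplier in the spirit of Doi~\cite{Doi}. With $R=R_0/4$ in \eqref{me}, let
\[
q=\sum_{k=1}^d\frac{\xi_k}{|\xi|}M_{e_k}(x_k),\qquad\text{so that}\quad
\{|\xi|^{3/2},q\}=\frac32|\xi|^{1/2}\sum_k\frac{\xi_k^2}{|\xi|^2}m_{e_k}(x_k)\ge\frac32|\xi|^{1/2}m
\]
for $|x|\ge R$. This bracket is a classical symbol, so the sharp G{\aa}rding inequality applies to it. By \eqref{gm} and \eqref{me}, the rest of the commutator of $p_j$ with $\iota_jq$ is a symbol of size $o(1)\mu_j^{1/2}m+O(1)$ as $R_0\to\infty$. For $R_0$ large it is absorbed. Integrating $\frac d{dt}\jp{q^w\tilde w_j,\tilde w_j}$ over $I$ proves \eqref{ls}.

\emph{Step 5: energy fluxes.} For each cell let $a_j$ be a product of cutoffs in $\bg^\circ$, $\xi$ and $x/\varrho$ which equals $1$ near the support of $b_j$. Put
\[
\fw_j=a_j^ww_j,\qquad \mathfrak g_j=(\pt+ip_j^w)\fw_j,\qquad D_j=\sup_I\|\fw_j\|^2+\int_I\!\int|\fw_j\mathfrak g_j| .
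\]
Every term in the commutator of $p_j$ and $a_j$ has an $x$-derivative on one of the two factors. By \eqref{gm},
\[
\partial_xp_j\in\Sigma(\mu_j^{3/2}m+\mu_j),\qquad \partial_xa_j\in\Sigma(Km/h+1/\varrho),\qquad \pt a_j\in\Sigma(K/h).
\]
So $\mathfrak g_j=a_j^wf_j+c_j^w\tilde w_j$ with $c_j\in\Sigma(K\mathfrak m_j/h)$. The Cauchy--Schwarz inequality with the weights $\mathfrak m_j^{\pm1/2}$, together with \eqref{fj} and \eqref{ls}, gives
\begin{equation}\label{Dj}
\sum_{\text{cells}}D_j\lessapprox K\,K_j^{3/2}.
\end{equation}

Near the support of $a_j$, write
\[
p_j=p_j(t,x,\xi_j)+v_j\cdot(\xi-\xi_j)+q_j ,
\]
with $q_j$ real and cut off to a slightly larger cell. By \eqref{frozen}, the kernel $\mathsf k(x,y)$ of $q_j^w$ is Hermitian and is $O(\varsigma_j(h\mu)^{d+1}\jp{h\mu(x-y)}^{-N})$. We have
\[
(\pt+v_j\cdot\nabla)|\fw_j|^2=2\Im(\bar\fw_jq_j^w\fw_j)+2\Re(\bar\fw_j\mathfrak g_j).
\]
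Tested against a function $\phi$, the first term on the right gives
\[
\iint(\phi(x)-\phi(y))\Im\big(\bar\fw_j(x)\mathsf k(x,y)\fw_j(y)\big)\,dx\,dy .
\]
Write $\phi(x)-\phi(y)$ as a line integral. This shows that the term is the divergence of a field bounded by $\varsigma_j$ times an average of $|\fw_j|^2$ at scale $1/(h\mu)$.

Let $\mathcal K=(h\mu)^d\jp{h\mu x}^{-d-3}$ and $e_j=\mu^{-d}\mathbf 1_I\,\mathcal K*|\fw_j|^2$. Since $b_j^ww_j\equiv b_j^w\fw_j$, the kernel bound gives $|b_j^ww_j|^2\lesssim\mu^de_j$. Pass to the variables $(\mathsf t,\mathsf x)=(\Omega t,\mu x)$ and put $N_j=(1,\Lambda^{-1/2}v_j)$. Convolving the last identity with $\mathcal K$ yields
\begin{equation}\label{flux}
|N_j\cdot\nabla_{\mathsf t,\mathsf x}e_j-\dv_{\mathsf x}F_j|\le\sigma_j,\qquad
|F_j|+|\dv_{\mathsf x}F_j|\lesssim\Lambda^{-1/2}\varsigma_je_j,\qquad \|\sigma_j\|\lesssim D_j .
\end{equation}
The measure $\sigma_j$ includes the jumps at the ends of $I$. Both $e_j$ and $\sigma_j$ are convolutions with $\mathcal K$, so they vary by bounded factors on unit balls in $\mathsf x$. The factor $\Lambda^{-1/2}\varsigma_j$ is $O(h/K)$ for $j=1,2$ and $O(h)$ for $j=3$.

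\emph{Step 6: resonant cells.} By Lemma~\ref{res}, the vectors $N_1$, $K(N_2-N_1)$, $N_3$ are bounded and uniformly independent. Complete them by orthonormal vectors $n_k$ orthogonal to their span, and set
\[
(\mathsf t,\mathsf x)=y_1KN_1+y_2KN_2+y_3N_3+\sum_{k\ge4}y_kn_k .
\]
This map has Jacobian $\sim K$, and its inverse is bounded. In the variables $y$, \eqref{flux} is the hypothesis of Lemma~\ref{LW} with $M\sim1/h$. The sources have masses $O(D_1)$, $O(D_2)$ and $O(D_3/K)$. Since $\|e_j\|_{L^1}\lesssim\Omega D_j$, a number $k=O(1/\delta)$ of steps is enough.

By \eqref{flux}, the value of $e_3$ at a point is controlled by the integral of $e_3+\sigma_3$ over a unit ball in $(\mathsf t,\mathsf x)$. Hence $\sup_Qe_3\lesssim K\cE_3(Q)$ for each unit cube $Q$ in $y$, and
\[
\int\prod_je_j^{1/2}\,dy\lesssim K^{1/2}\sum_Q\prod_j\cE_j(Q)^{1/2}\lesssim\prod_jD_j^{1/2}.
\]
In the original variables this reads
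\[
\int_I\!\int\prod_j|b_j^ww_j|\lesssim K\Omega^{-1}\mu^{d/2}\prod_jD_j^{1/2}\sim K^{1/2}\mu^{(d-3)/2}\prod_jD_j^{1/2}.
\]
We sum over cells with \eqref{Dj}. The resulting power of $K$ is $\frac12+\frac52+\frac12=\frac72$.
\end{proof}

\section{Propagation of singularities for water waves}\label{s:proofs}

\subsection{Quadratic terms}

\begin{proposition}\label{key}
Let $z$ be an escaping solution of $(\pt+iP_\lambda)z=0$ on $[0,t_0]$, with $\|z\|\le1$. Then
\[
\big|\jp{u_\lambda(t_0),z(t_0)}-\jp{u_\lambda(0),z(0)}\big|\lessapprox\eps .
\]
\end{proposition}

\begin{proof}
By \eqref{equ}, the difference equals $\lambda^{s+1/4}\int_0^{t_0}\jp{LN,z}\,dt$ up to a negligible term. Lemmas~\ref{multi} and~\ref{Wsmall} allow us to expand $N$ to second order, to replace $U_\lambda$ by $U_{\lambda'}$ in $F''$, and to discard $W^\flat$:
\[
\big\|N-\tfrac12F''(U_{\lambda'})[W^\sharp,W^\sharp]\big\|_{-2,\lambda}\lessapprox\lambda^{3/2}\eps^3 .
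\]
Therefore
\begin{equation}\label{pair}
\jp{u_\lambda,z}\Big|_0^{t_0}=\mathcal Q(W^\sharp,W^\sharp)+O(\lambda^{-\kappa}\eps),\qquad
\mathcal Q(W_1,W_2)=\frac{\lambda^{s+1/4}}2\int_0^{t_0}\!\jp{LF''(U_{\lambda'})[W_1,W_2],z}\,dt .
\end{equation}

Decompose $W^\sharp$ into dyadic pieces, and represent each piece at its own scale:
\[
\Delta_\mu U=\mu^{-s-1/4}\Re\Delta_\mu E_\mu u_\mu,\qquad \mu>\nu_4 .
\]
All these frequencies are much larger than $\lambda'$. By Lemma~\ref{DN} at scale $\lambda'$, the operators $A_i$ of Lemma~\ref{multi} act on them as pseudodifferential operators. Their symbols are of type $\Gamma_{3/2}$, because $\lambda^{-1/2}\Gamma^0_1\subset\Gamma^0_{3/2}$. We transpose $A_0$ and $L$ onto $z$.

Then $\mathcal Q(\Delta_\mu U,\Delta_{\mu'}U)$ is negligible, and summably so, unless the two largest of $\mu,\mu',\lambda$ are comparable. In that case let $K$ be the ratio of the largest to the smallest. The term is a finite sum of trilinear integrals of $u_\mu,u_{\mu'},z$ of the form in Proposition~\ref{tri}, with coefficients
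\[
\lessapprox\lambda^{2-s}K^{2-2s}=\eps\,\lambda^{(3-d)/2}K^{2-2s}.
\]
Here $K^2$ comes from the orders of $A_1$ and $A_2$, and $K\lessapprox1$ when $\lambda$ is not the smallest frequency. By \eqref{force}, all three norms $\mathcal N_j$ are bounded.

Suppose that $K\le\lambda^{1/2}$. Split $[0,t_0]$ into $[0,C\lambda^{-1/2}]$ and $O(\log\lambda)$ dyadic intervals. Since $z$ is escaping, we can insert $\chi_\varrho^3$ with $\varrho\sim\lambda^{1/2}t$ on each dyadic interval. Proposition~\ref{tri} gives the bound $\eps K^{A+2-2s}$, and $2s-2-A>1/2$ in every dimension.

If $K\ge\lambda^{1/2}$, then \eqref{schur} gives the bound $\eps\lambda^{3/2}K^{2-2s}\le\eps K^{5-2s}$. In both cases
\begin{equation}\label{dyad}
|\mathcal Q(\Delta_\mu U,\Delta_{\mu'}U)|\lessapprox\eps K^{-\kappa},
\end{equation}
and summation finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Since $\sigma<s-s_c$, we can fix $\delta$ so that the bound in Proposition~\ref{key} is $O(\lambda^{-\sigma})$. Declare that $(x_0,\xi_0)\notin\cW_\vartheta(t)$ if
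\[
\|a(\lambda^{-\vartheta}x,\lambda^{-1}D_x)u_\lambda(t)\|=O(\lambda^{-\sigma})
\]
for some $a\in C_c^\infty$ with $a(x_0,\xi_0)\ne0$. At frequency $\lambda$ we have $W=U$, and
\[
u_\lambda=\lambda^{s+1/4}LW,\qquad 2W=\lambda^{-s-1/4}(Eu_\lambda+\overline{Eu_\lambda}).
\]
The operators $L$ and $E$ are microlocal, and conjugation reverses $\xi$. Hence $\cS^\sigma_\vartheta(t)=\cW_\vartheta(t)\cup\check\cW_\vartheta(t)$.

Suppose that the final point in (1) or (2) is not in $\cW_{1/2}(t_0)$. Then $u_\lambda(t_0)$ is $O(\lambda^{-\sigma})$ microlocally in a neighborhood $\mathcal O_1$ of this point. Take $\mathcal O_0$ from Proposition~\ref{tube}. Let $a$ be supported in $\mathcal O_0$ with $a(x_0,\xi_0)\neq0$, and let
\[
z(0)=a(\lambda^{-\vartheta}x,\lambda^{-1}D_x)^*z_0,\qquad\|z_0\|\le1 .
\]
Then $\jp{u_\lambda(t_0),z(t_0)}=O(\lambda^{-\sigma})$. By Proposition~\ref{key}, $\jp{u_\lambda(0),z(0)}=O(\lambda^{-\sigma})$, uniformly in $z_0$. Thus $(x_0,\xi_0)\notin\cW_\vartheta(0)$.

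This proves (2) and one implication in (1). The other implication follows by solving for $z$ backward from $t_0$. The existence of $\xi_\infty$ is part of Lemma~\ref{flow}. \qed

\subsection{Proof of Corollary~\ref{cor}}

The hypothesis on the data gives $\cS^\sigma_{1/2}(0)\subset\{x=0\}$ for $\sigma\le k/2$. Apply Theorem~\ref{main}(2) to the solution reversed in time from $t_0$. It shows that $\cS^\sigma_0(t_0)$ is empty for all $\sigma<\min\{k/2,s-s_c\}$, which is the claimed regularity. The last assertion is clear for $d=1$, and follows from Lemma~\ref{flow} for small surfaces. \qed

\subsection{Proof of Theorem~\ref{sharp}}

The examples come from the second harmonic of a wave packet whose size is one wavelength. Let $e_1$ be the first coordinate vector and let $c>0$ be small. Let $\hat f_1,\hat f_2\ge0$ be smooth and supported in the balls $B(e_1,c)$ and $B(2e_1,c)$, with $\int(\hat f_1*\hat f_1)\hat f_2>0$. Given points $x_\lambda$, put
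\[
f_j^\lambda=\lambda^{d/2}f_j(\lambda(x-x_\lambda)).
\]
Let $z_1$ and $z$ solve
\[
(\pt+iP_{\lambda'})z_1=0,\quad z_1(0)=f_1^\lambda,\qquad\qquad(\pt+iP_\lambda)z=0,\quad z(0)=f_2^\lambda .
\]
We take $\lambda=\lambda_n=2^{2^n}$ and $\beta_n=1/n$, and we put $u'=\lambda^{s+1/4}L_{\lambda'}W'$.

\begin{lemma}\label{lower}
Assume that Lemma~\ref{cone} applies to $z_1$ and $z$ on $[0,T]$ with $x_*=x_\lambda$ and $r_*=1/\nu$, that $z$ is escaping, and that $|\nabla\eta(0,x_\lambda)|\le c$. Assume also that at time $0$, or at time $T$,
\begin{equation}\label{hyp}
\|\Delta_\mu(u'-\beta_nz_1)\|\lessapprox\lambda^{-2\kappa}\qquad(\lambda'\le\mu\le\lambda^{3/2}).
\end{equation}
Then $|\jp{u_\lambda(T),z(T)}-\jp{u_\lambda(0),z(0)}|\gtrsim\beta_n^2\eps$ for large $n$.
\end{lemma}

\begin{proof}
We start from \eqref{pair}. By \eqref{dyad}, the frequencies above $\lambda^{1+C_2\delta}$ contribute $O(\eps\lambda^{-\delta})$ if $C_2=C_2(d,s)$ is large. We represent the remaining pieces by
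\[
\Delta_\mu U=\lambda^{-s-1/4}\Re\Delta_\mu E_{\lambda'}u' .
\]
The propagator of $P_{\lambda'}$ is bounded for all the norms $\|[D_x]^a\cdot\|$. Up to negligible terms, it therefore changes these frequencies by a factor at most $\lambda^{\delta/2}$. By \eqref{hyp}, \eqref{force} at scale $\lambda'$ and Duhamel's formula, the norms $\mathcal N$ of $u'-\beta_nz_1$ at these frequencies are $\lessapprox\lambda^{-2\kappa}$. By Proposition~\ref{tri}, we may replace $u'$ by $\beta_nz_1$ with an error $O(\eps\lambda^{-\kappa})$.

Since $v(e_1)\ne v(2e_1)$, Lemma~\ref{cone} shows that $z_1$ and $z$ are concentrated in disjoint regions of space for $t\ge t_1=C\nu^{-1}\lambda^{-1/2}$. These times give a negligible contribution.

For $t\le t_1$, both waves are concentrated in $|x-x_\lambda|\lesssim1/\nu$. In this region every symbol equals its principal part, frozen at $\mathbf n=\nabla\eta(0,x_\lambda)$, up to a relative error $\lessapprox\lambda^{-1/2}$. Since $t_1\lambda^{3/2}\lessapprox1$, we may replace $z_1$ and $z$ by solutions of the frozen equations. Only the product of $z_1$ with itself has frequencies near $2\lambda e_1$. After dilation, the main term is a fixed nonzero multiple of
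\[
\beta_n^2\eps\int_0^{\lambda^{3/2}t_1}\!\!\iint e^{it\Phi_{\mathbf n}(\xi,\xi')}\,\mathfrak b_{\mathbf n}(\xi,\xi')\,\hat f_1(\xi)\hat f_1(\xi')\hat f_2(\xi+\xi')\,d\xi\,d\xi'\,dt ,
\]
where $\Phi_{\mathbf n}$ and $\mathfrak b_{\mathbf n}$ are smooth in all variables and
\[
\Phi_0=|\xi+\xi'|^{3/2}-|\xi|^{3/2}-|\xi'|^{3/2}.
\]

For $\mathbf n=0$, the principal parts are $LW=|D_x|^{1/4}\zeta+i|D_x|^{-1/4}\Psi$ and
\[
\tfrac12F''[W,W]=\Big(-|D_x|(\zeta|D_x|\Psi)-\dv(\zeta\nabla\Psi),\ \ \tfrac12(|D_x|\Psi)^2-\tfrac12|\nabla\Psi|^2\Big).
\]
When both inputs have frequency $e_1$, the first component vanishes and the second equals $\Psi^2$. So $\mathfrak b_0(e_1,e_1)\ne0$. Also $\Phi_0(e_1,e_1)=2^{3/2}-2\ne0$.

Integrate in $t$. The term at the upper limit tends to zero, because $\nabla_\xi\Phi_{\mathbf n}\ne0$ and $\lambda^{3/2}t_1\to\infty$. What remains is the integral of $i\mathfrak b_{\mathbf n}/\Phi_{\mathbf n}$ against a nonnegative function. For small $c$ it is bounded away from zero.
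\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Let $x_\lambda=\lambda^{1/2}e_1$. With $n_0$ large, take the data
\[
U(0)=\sum_{n\ge n_0}\beta_n\lambda_n^{-s-1/4}\Re\big(|D_x|^{-1/4}f_1^{\lambda_n},\,-i|D_x|^{1/4}f_1^{\lambda_n}\big)\in X^s ,
\]
and let $T$ be small. The points of $\cS^\infty_{1/2}(0)$ have the form $(r^{1/2}e_1,\pm r\theta)$ with $r>0$ and $|\theta-e_1|\le c$. In particular $|x|^2/|\xi|\ge3/4$ on this set.

The cones stay in $|x|\gtrsim\lambda^{1/2}$, and $\nabla\eta(0,x_\lambda)=O(\eps)$. So near $x_\lambda$ the operator $L_{\lambda'}$ agrees with the flat one up to a relative error $\lessapprox\lambda^{-1/2}$. Only the $n$-th packet has frequencies in $[\lambda'/4,4\lambda^{3/2}]$. Hence \eqref{hyp} holds at time $0$.

Since $U(0)$ has no frequencies near $\pm2\lambda e_1$, the pairing $\jp{u_\lambda(0),z(0)}$ is negligible. Lemma~\ref{lower} gives
\[
|\jp{u_\lambda(T),z(T)}|\gtrsim n^{-2}\lambda^{s_c-s}.
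\]
By Lemma~\ref{cone}, $z(T)$ is concentrated, after scaling, in a compact $O(c)$-neighborhood of $(e_1+Tv(2e_1),2e_1)$. This neighborhood must meet $\cS^\sigma_{1/2}(T)$ for every $\sigma>s-s_c$. These sets are closed and nested, so they have a common point $(x_0,\xi_0)$ in it.

For small $c$ and $T$, the points $(x_0\pm tv(\xi_0),\xi_0)$ with $0\le t\le T$ have $|x|^2/|\xi|$ close to $1/2$. So they satisfy $x\ne0$ and lie outside $\cS^\infty_{1/2}(0)$. The solution $(\eta,-\psi)(T-t)$ is the required example.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Let $x_\lambda=0$ and $c'\ll c$. Take $\hat f_1$ supported in the two balls $B(e_1\pm\frac c2e_2,c')$, and $\hat f_2$ supported in $B(2e_1,c')$.

We prescribe the data at time $T$. By the Cauchy theory~\cite{ABZ11,dPN}, for small $T$ all data in a small ball $\mathcal B\subset X^s$ give solutions on $[-T,2T]$. These solutions are uniformly bounded in $X^s$, and they are Lipschitz functions of the data for the norm of $X^{s-3/2}$. If $\mathcal B$ is small enough, then $\Sigma_0$ is non-trapping and Lemma~\ref{cone} holds with aperture $c'$ and $R=0$. All our constants are uniform on $\mathcal B$.

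Let $\Pi_n=\pi(D_x/\lambda_n)\varphi(x/\lambda_n)$, where $\pi$ equals $1$ on the two balls of radius $3c'$ and is supported in those of radius $4c'$. Consider the map
\[
U(T)\longmapsto\sum_{n\ge n_0}\beta_n\lambda_n^{-s-1/4}\Re\,\Pi_nE_{\lambda_n'}z_{1,n}(T),
\]
where $E_{\lambda_n'}$ and $z_{1,n}$ are constructed from the solution $U$. We use the same cutoffs in the asymptotic sums for all data in $\mathcal B$. Each term is then continuous on $\mathcal B$, and it has relatively compact range because $\Pi_n$ is compact. The tails are uniformly small in $X^s$, since $\sum\beta_n^2<\infty$. For $n_0$ large the map sends $\mathcal B$ into itself, so Schauder's theorem gives a fixed point.

For this solution, Lemma~\ref{cone} shows that $\Pi_n$ acts as the identity on $E_{\lambda_n'}z_{1,n}(T)$, up to a negligible term. Hence \eqref{hyp} holds at time $T$. The wave $z$ is escaping, and $\jp{u_\lambda(T),z(T)}$ is negligible because of the spectrum of $U(T)$. By Lemma~\ref{lower},
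\[
|\jp{u_\lambda(0),f_2^\lambda}|\gtrsim n^{-2}\lambda^{s_c-s}.
\]
As before, some point $(0,\xi_0)$ with $|\xi_0-2e_1|\le c'$ lies in $\cS^\sigma_0(0)$ for every $\sigma>s-s_c$.

By Lemma~\ref{flow}, the rays issued from $(0,\pm\xi_0)$ have asymptotic frequencies within $2c'$ of $\pm2e_1$, if $\mathcal B$ is small. The spectrum of $U(T)$ avoids a conic neighborhood of $\pm e_1$ of aperture $c/4$. So neither final point lies in $\cS^\infty_{1/2}(T)$.
\end{proof}

\section*{List of notations}

\begin{itemize}
\item[] $\cS^\sigma_\vartheta$, $\cW_\vartheta$: wavefront sets of $(\eta,\psi)$ and of the complex unknown
\item[] $\eps$, $\kappa$, $\nu_k$, $\nu$, $\lambda'$, $\lessapprox$, $\equiv$: parameters and relations of \S\ref{s:calc}
\item[] $\Gamma_k(M)$, $\Gamma^m_k$, $\Sigma(M)$: symbol classes
\item[] $U_\lambda$, $W$, $W'$, $W^\sharp$, $W^\flat$: regularized solution and its remainders
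\item[] $u_\lambda$, $P_\lambda$, $L_\lambda$, $E_\lambda$: complex unknown and operators of Proposition~\ref{sym}
\item[] $m$, $m_e$, $M_e$: integrable majorants of the metric, and a primitive
\end{itemize}

\end{document}
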